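# A counting proof for the knot Floer homology of the (−2, m, n) pretzel knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goda, Matsuda and Morifuji computed the integral knot Floer homology and the τ-invariant of the pretzel knots $P(-2,m,n)$, for odd $m,n\ge 3$. We give a short proof that constructs no Heegaard diagram and computes no differential. The unoriented skein triangle shows that the homology is generated by $(m-2)(n-2)+4$ elements. The Alexander polynomial shows that its rank is at least this number. The groups, their absolute gradings and τ then follow from the gradings of Kauffman states.

## 1. Introduction

The standard diagram of $P(-2,a,b)$ has three vertical twist columns, with $2$, $a$ and $b$ crossings. The first column, which we call the *clasp*, is twisted oppositely to the other two.

Let $m,n\geq 3$ be odd. Then $P(-2,m,n)$ is a knot. Following it once around shows that the two strands run in the same direction in each odd column, and in opposite directions in the clasp. Hence all crossings have the same sign. Conventions for the handedness of pretzel knots vary. We take **all crossings negative**, which is the handedness described by the formulas in [GMM].

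Write $\mathbb Z^k_{(d)}$ for $\mathbb Z^k$ in Maslov grading $d$.

**Theorem** (Goda–Matsuda–Morifuji [GMM, Theorem 5.1 and Corollary 5.3]). *Let $m\ge n\ge 3$ be odd, let $K=P(-2,m,n)$, and put $g=(m+n)/2$. With integer coefficients,*

$$
\widehat{HFK}(K,i)\cong
\begin{cases}
0 & i>g,\\
\mathbb Z_{(g+i)} & i=g,\ g-1,\\
0 & i=g-2,\\
\mathbb Z^{\,g-2-i}_{(g-1+i)} & g-n\le i<g-2,\\
\mathbb Z^{\,n-2}_{(g-1+i)} & 0\le i<g-n.
\end{cases}
$$

*Moreover $\tau(K)=-g$, and the genus, the 4-genus and the unknotting number of $K$ all equal $g$.*

The proof below also gives the groups with $i<0$ directly.

### Earlier proofs

- Goda, Matsuda and Morifuji [GMM] follow a train track through an isotopy to construct a genus one Heegaard diagram. They lift it to the plane and list, in five lemmas, all differentials of $CFK^\infty$ with their signs.
- Eftekhary [E] starts from the Kauffman state complex and notes that it lies on two diagonals. He then finds the cancellations by an inductive count of holomorphic discs in a family of domains.
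- Waite [Wa] computes knot Floer complexes of three-strand pretzel knots using the bordered algebras of Ozsváth and Szabó.
- Varvarezos [V] intersects Zibrowius's immersed curves for pretzel tangles with the curves of rational tangles. This gives the homology over $\mathbb Z/2$, up to an overall shift of the Maslov grading.

These works also give more than the theorem above: either the full complex or larger families of knots. Each of them requires an explicit calculation of Floer differentials or curve intersections for an infinite family.

### What is new

The theorem is due to [GMM]. The contribution here is the proof, which to my knowledge is new. It rests on one observation: **if one starts at $P(-2,3,3)$ and adds crossings to the last two columns one at a time, the upper bound from the ungraded skein triangle equals the lower bound from the Alexander polynomial.** So we never need to know a map in the triangle, or even its degree. Counting generators of abelian groups, in place of ranks, rules out torsion at the same time, so no signs have to be determined.

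The Floer-theoretic inputs are listed in Section 2. They are general theorems about all knots or links, together with the standard groups of the torus knots $T(2,k)$ and $T(3,4)$. We use nothing from [GMM], and we do not reprove its chain-level formulas or its table of ten-crossing knots.

The general strategy has precedents. Manolescu [M] compares the skein bound with the determinant for quasi-alternating links. Here the determinant is $|(m-2)(n-2)-4|$, which is too small, and we use the sum of the absolute values of the Alexander coefficients. In instanton homology that sum has been compared with an upper bound from Khovanov homology; see for example Lobb and Zentner [LZ]. Lemma 3 is Eftekhary's observation, which we prove without listing the states.

## 2. Standard facts

For a knot $J\subset S^3$, write $\widehat{HFK}(J)=\bigoplus_{d,i}\widehat{HFK}_d(J,i)$, where $d$ is the Maslov grading and $i$ is the Alexander grading. All coefficients are integers.

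**(A) Euler characteristic and τ** [OS1, OS3]. We have

$$\sum_{d,i}(-1)^d\operatorname{rank}\widehat{HFK}_d(J,i)\,t^i=\Delta_J(t),$$

the Conway-normalized Alexander polynomial. Also $|\tau(J)|\le g_4(J)$ by [OS3, Corollary 1.3], and

$$\widehat{HFK}_0(J,\tau(J))\ne0 .$$

The last statement follows from the definition of τ. It is the least $s$ for which the filtration level $\mathcal F_s$ maps nontrivially in homology to $\widehat{HF}(S^3)=\mathbb Z_{(0)}$. So $H_0(\mathcal F_{\tau-1})\to H_0(\mathcal F_\tau)$ is not onto, and hence $H_0(\mathcal F_\tau/\mathcal F_{\tau-1})\neq 0$.

**(B) Kauffman states** [OS2, Theorem 1.2]. Mark an edge of an oriented knot diagram. A *state* selects one corner at each crossing, so that the two regions beside the marked edge receive no selected corner and every other region receives exactly one. The group $\widehat{HFK}$ is the homology of a bigraded complex freely generated by the states.

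Call a corner *axial* if it lies between the two incoming edges or between the two outgoing edges. The bigrading $(d,i)$ of a state is a sum over its selected corners. At a negative crossing, the two axial corners contribute $(1,\frac12)$ and $(0,-\frac12)$, and the other two contribute $(0,0)$. So if all crossings are negative,

$$d-i=\tfrac12\,\#\{\text{selected axial corners}\}.$$

**(C) Torus knots.** As ungraded groups, and for either handedness,

$$\widehat{HFK}(T(2,k))\cong\mathbb Z^k\quad(k\ge1\text{ odd}),\qquad \widehat{HFK}(T(3,4))\cong\mathbb Z^5 .$$

Indeed, a positive torus knot has a positive lens space surgery, so its homology has one summand $\mathbb Z$ for each nonzero term of its Alexander polynomial [OS4, Theorem 1.2]. There are $k$ terms for $T(2,k)$, and $\Delta_{T(3,4)}=t^3-t^2+1-t^{-2}+t^{-3}$. Mirroring dualizes the complex [OS1, Section 3].

**(D) The unoriented skein triangle** (Manolescu [M] over $\mathbb Z/2$; Wong [Wo, Theorem 1.3] over $\mathbb Z$). Let $\widehat{GH}(L)$ be the integral grid homology of a link $L$, regarded as an ungraded, finitely generated abelian group. As such it does not depend on the orientation of $L$. For a knot it is isomorphic to $\widehat{HFK}$, by Sarkar [S].

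Let $L_0$ and $L_1$ be the two smoothings of a crossing of a link $L_\infty$, and let $\ell_k$ be the number of components of $L_k$. For all large $s$ there is an exact triangle whose three terms are

$$\widehat{GH}(L_k)\otimes(\mathbb Z^2)^{\otimes(s-\ell_k)},\qquad k=\infty,0,1 .$$

## 3. Three lemmas

Fix $K$ and $g$ as in the theorem, and put

$$N=(m-2)(n-2)+4 .$$

**Lemma 1.** *The abelian group $\widehat{HFK}(K)$ can be generated by $N$ elements.*

*Proof.* For a finitely generated abelian group $G$, let $\mu(G)$ be the least number of generators. Passing to a subgroup or a quotient does not increase $\mu$. Hence $\mu(G)\le\mu(G')+\mu(G'')$ whenever $G'\to G\to G''$ is exact. Also $\mu(G^{\oplus k})=k\,\mu(G)$, because $\mu(G)$ is the maximum of $\dim_{\mathbb F_p}G/pG$ over all primes $p$.

For a link $L$ with $\ell$ components, put $r(L)=2^{1-\ell}\mu(\widehat{GH}(L))$. For a knot this is $\mu(\widehat{HFK})$. The terms of the triangle in (D) have $\mu=2^{s-1}r(L_k)$, so

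$$r(L_\infty)\le r(L_0)+r(L_1).$$

Let $b\ge3$ be odd and let $a\geq 4$ be any integer. Smooth a crossing in the $a$-column of $P(-2,a,b)$. One smoothing gives $P(-2,a-1,b)$. The other cuts the column, and Reidemeister I moves remove its remaining crossings. The other two columns then form a closed 2-braid, with $b$ half-twists in one direction and $2$ in the other. Up to mirror image this is $T(2,b-2)$. By (C),

$$r(P(-2,a,b))\le r(P(-2,a-1,b))+(b-2). \tag{1}$$

It is classical that $P(-2,3,3)$ is $T(3,4)$ up to mirror image (the knot $8_{19}$). So $r(P(-2,3,3))=5$. Applying (1) repeatedly with $b=3$ gives

$$r(P(-2,3,n))=r(P(-2,n,3))\le 5+(n-3)=n+2 .$$

Applying (1) repeatedly with $b=n$ now gives

$$r(K)\le (n+2)+(m-3)(n-2)=N. \qquad\square$$

Put $x=-t$ and $[k]=1+x+\dots+x^{k-1}$.

**Lemma 2.** *The Alexander polynomial of $K$ satisfies*

$$t^g\Delta_K(t)=1+x+x^{2g-1}+x^{2g}-x^3[m-2][n-2]. \tag{2}$$

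*Proof.* Conway's skein relation reads

$$\Delta_{L_-}=\Delta_{L_+}+t^{-1/2}(1+x)\,\Delta_{L_o},$$

where $L_o$ is the oriented smoothing. Let $T_k$ be the closed 2-braid with $k$ negative crossings. Induction on $k$ gives the familiar formula $\Delta_{T_k}=t^{-(k-1)/2}[k]$.

Apply the relation at a crossing of the clasp. Changing this crossing undoes the clasp and gives $T_m\#T_n$. The strands of the clasp run in opposite directions, so the oriented smoothing cuts that column and gives $T_{m+n}$. Therefore

$$t^g\Delta_K=(1+x)[2g]-x[m][n].$$

Now substitute

$$[m][n]=(1+x)[2g-2]+x^2[m-2][n-2].$$

This identity holds because both sides, multiplied by $(1-x)^2$, equal $1-x^m-x^n+x^{m+n}$. Since $[2g]-x[2g-2]=1+x^{2g-1}$, we obtain (2). $\square$

**Lemma 3.** *The group $\widehat{HFK}_d(K,i)$ vanishes unless $d-i\in\{g-1,\,g\}$.*

*Proof.* In the standard diagram, mark an edge that does not border the bigon inside the clasp. Shade the three regions between cyclically adjacent columns; one of them is the unbounded region. This is a checkerboard shading, in which the left and right corners of every crossing are shaded. The marked edge borders exactly one shaded region, so every state selects exactly two shaded corners.

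Suppose that $c$ of these two corners are at the clasp. The bigon of the clasp is unshaded and must receive a corner from one of the two clasp crossings. So $c\in\{0,1\}$.

In the odd columns the strands run in the same direction, so the axial corners are the unshaded ones. The state selects $m+n-(2-c)$ of these. In the clasp the strands run in opposite directions, so the axial corners are the shaded ones. The state selects $c$ of these. By (B),

$$d-i=\tfrac12(m+n-2+2c)=g-1+c. \qquad\square$$

## 4. Proof of the theorem

**The count.** Write $t^g\Delta_K=\sum_j c_jx^j$. The polynomial $x^3[m-2][n-2]$ involves exactly the powers $x^3,\dots,x^{2g-3}$. Its coefficients are positive and sum to $(m-2)(n-2)$. So nothing cancels in (2), and

- $c_j=1$ for $j=0,\,1,\,2g-1,\,2g$;
- $c_j<0$ for $3\le j\le 2g-3$;
- $c_j=0$ for all other $j$;
- $\sum_j|c_j|=N$.

By Lemma 3, the group $\widehat{HFK}(K,j-g)$ is supported in Maslov gradings $j$ and $j-1$. Let $p_j$ and $q_j$ be its ranks in these two gradings, respectively. By (A), $p_j-q_j=c_j$. Together with Lemma 1, this gives

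$$N=\sum_j|p_j-q_j|\ \le\ \sum_j(p_j+q_j)=\operatorname{rank}\widehat{HFK}(K)\ \le\ N .$$

So equality holds throughout. An abelian group of rank $N$ generated by $N$ elements is free, so $\widehat{HFK}(K)$ has no torsion. Equality also forces $p_j=0$ or $q_j=0$ for each $j$. Hence, for every integer $i$,

$$
\widehat{HFK}(K,i)\cong
\begin{cases}
\mathbb Z_{(g+i)} & |i|=g,\ g-1,\\
\mathbb Z^{\,|c_{g+i}|}_{(g-1+i)} & |i|\le g-3,\\
0&\text{otherwise.}
\end{cases} \tag{3}
$$

**The ranks.** Let $0\le i\le g-3$. The symmetry of $\Delta_K$ gives $|c_{g+i}|=|c_{g-i}|$. By (2), this is the number of pairs of integers $(\alpha,\beta)$ with

$$\alpha+\beta=g-3-i,\qquad 0\le\alpha\le m-3,\qquad 0\le\beta\le n-3 .$$

Since $g\le m$, the upper bound on $\alpha$ is automatic. The number of pairs is therefore $\min(g-2-i,\ n-2)$. This equals $g-2-i$ when $i\ge g-n$, and $n-2$ when $i<g-n$. So (3) gives the stated groups.

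**The invariant τ.** The groups in the second line of (3) have Maslov grading at least $2$. Those in the first line have Maslov gradings $0,1,2g-1,2g$, and grading $0$ occurs only at $i=-g$. By (A), $\tau(K)=-g$.

**Genus, 4-genus and unknotting number.** By (A), $g_4(K)\ge g$. The genus and the unknotting number are both at least $g_4(K)$, so it remains to bound them above by $g$.

The standard diagram has three Seifert circles and $m+n+2$ crossings, so Seifert's algorithm gives a surface of genus $g$. One crossing change in the clasp turns $K$ into $T_m\#T_n$. A further $\frac{m-1}2+\frac{n-1}2=g-1$ changes unknot it, for a total of $g$. This completes the proof. $\blacksquare$

**Remark.** Since the groups are free, duality gives the answer for the opposite handedness at once. In Alexander grading $i$, replace each Maslov grading $d$ by $2i-d$. The invariant τ becomes $+g$.
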